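\documentclass[11pt]{article}
\usepackage{amsmath,slashed}
\usepackage[margin=2.5cm]{geometry}
\numberwithin{equation}{section}
\allowdisplaybreaks
\newcommand{\Nf}{N_{\!f}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\cd}{\!\cdot\!}

\begin{document}
\title{Off-shell $4$-point functions at one loop in QCD}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent
{\bf Abstract.} We determine all six one particle irreducible $4$-point
functions of Quantum Chromodynamics at one loop for general off-shell momenta.
The results hold for an arbitrary linear covariant gauge, colour group, quark
mass and spacetime dimension. Each is a finite sum of derivatives of explicit
tensor functions, which for massless quarks in four dimensions contain only
logarithms and one dilogarithmic function. The three $4$-point functions of
Quantum Electrodynamics follow as the abelian limit.

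\section{Introduction.}

Green's functions with four legs lie at the edge of present Schwinger-Dyson
studies of Quantum Chromodynamics (QCD). They feed into the equations for the
$3$-point vertices, so the quality of a truncation depends on how well they are
known. The gluon $4$-point function has been examined this way in \cite{1,2},
for example, and the gluon-ghost and quartic ghost functions in \cite{3}. Any
such solution must join on to perturbation theory at large momentum. However, a
$4$-point function enters these equations under a loop integral, where its
kinematic invariants vary. Its value in one momentum configuration is therefore
only a limited test.

For $3$-point vertices the full one loop information has long been available.
The triple gluon and quark-gluon vertices are known off-shell in arbitrary
gauge and dimension, \cite{4,5}. For four legs the analytic results are more
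restricted. The gluon function was computed at the fully symmetric point in
\cite{6,7}. The closest work to ours is that of Gracey, \cite{8}, who evaluated
the other five QCD functions at that point for massless quarks and $SU(N_c)$,
together with the three functions of Quantum Electrodynamics (QED). The fully
off-shell case was posed there as an open problem. The later check of the
$4$-point Slavnov-Taylor identity in \cite{9} was again made at the symmetric
point, and the one loop gluon function of the Curci-Ferrari model has been
found for collinear momenta in the Landau gauge, \cite{10}. For general momenta
there are integral representations of the gluon function in the background
field Feynman gauge, \cite{11,12}, and of the photon function, \cite{13}, where
the long history of the latter is reviewed. The Landau gauge four quark kernel
of massless QCD, including its box graphs, has recently been studied in the
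large $\Nf$ expansion, \cite{14}. We know of no closed evaluation of the set of
QCD $4$-point functions for general momenta in a general covariant gauge.

The aim of this article is to provide one. The obstacle is size. Outside the
Feynman gauge the graphs contain box integrals of rank up to twelve with up to
four squared propagators. We show that neither feature is needed. The
longitudinal part of a gluon propagator has two factors of the loop momentum.
We use one to write the squared propagator as the derivative of an ordinary
one, and remove the other with a Ward identity. Every gauge dependent term is
then a derivative of a finite or ultraviolet divergent integral of rank at most
three with unit propagator powers, and the results fit on a few pages.

The separate ingredients are not ours. Following longitudinal momenta through a
graph goes back to \cite{15}, and was used in \cite{16} to recover the gauge
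dependence of the electron propagator from the Feynman gauge. Raising a
propagator by differentiation is a standard device. The tensor reduction we use
is a form of that developed in \cite{17,18,19,20,21}, and the scalar integrals
are taken from \cite{22,23,24,25}. What is new is the closed form of the
Green's functions which results from combining them.

Section $2$ contains our conventions and derives the identities we need. The
QCD functions are given in section $3$, where they are also compared with
\cite{8}, and those of QED in section $4$. Section $5$ has concluding remarks.
The symmetric point values used in the comparison are collected in an appendix.

\section{Formalism.}

We work in Euclidean space of dimension $d=4-2\epsilon$ with the action
\begin{equation}
S=\int d^dx\left[\frac14(F^a_{\mu\nu})^2+\frac1{2\alpha}(\partial_\mu A^a_\mu)^2
+\bar cK_cc+\bar\psi K_\psi\psi\right],\qquad
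K_c=\Pi^0_\mu\Pi_\mu\,,\qquad K_\psi=\slashed\Pi-im\,.
\end{equation}
Here $\Pi^0_\mu=-i\partial_\mu$ and $\Pi_\mu=\Pi^0_\mu+gA^a_\mu T^a$, and a
factor of $i$ has been absorbed in $\bar\psi$. On gluons and ghosts the
generators are $(T_A^a)_{bc}=-if^{abc}$. We set $\xi=1-\alpha$, so the Landau
gauge is $\xi=1$. The second derivative of the gluonic part of $S$ is
\begin{equation}
(K_A)_{\mu\nu}=\Pi^2\delta_{\mu\nu}-2\Pi_\nu\Pi_\mu+\Pi_\mu\Pi_\nu
+\frac1\alpha\Pi^0_\mu\Pi^0_\nu\,.
\label{KA}
\end{equation}
Integrating first over the ghost and quark fluctuations and then over those of
the gluon gives the ordinary one loop effective action
\begin{equation}
\Gamma_1=\tfrac12\Tr\ln\left[K_A-g^2(X+X^T)\right]-\Tr\ln K_c-\Tr\ln K_\psi\,,
\qquad
X^{ab}_{\mu\nu}=\sum_{\phi=c,\psi}\bar\phi\,{\cal V}_\mu T^aK_\phi^{-1}
{\cal V}_\nu T^b\phi\,,
\label{Gam}
\end{equation}
where ${\cal V}_\mu$ is $\Pi^0_\mu$ for the ghost and $\gamma_\mu$ for the
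quark. We denote by $\Sigma$ the $4$-point vertices of $-\Gamma_1$ with the
factor $g^4/(4\pi)^{d/2}$ removed and the anticommuting fields paired as
$\bar\phi\phi$. As in \cite{8} they are labelled $cc$, $c\psi$, $\psi\psi$,
$Ac$, $A\psi$ and $AA$. Ghosts and quarks will jointly be called matter fields.
The external momenta are real and no proper subset of them sums to zero.

Each graph is treated as a box whose lines are numbered modulo four. We write
\begin{equation}
k_i=\ell-x_i\,,\qquad D_i=k_i^2+m_i^2\,,\qquad x_{ij}=x_i-x_j\,,\qquad
S_{ij}=x_{ij}^2\,,
\end{equation}
so that $k_j=k_i+x_{ij}$. The mass $m_i$ vanishes except on quark lines. For a
subset $\sigma$ of the lines define
\begin{equation}
I_\sigma[N]=\int\frac{d^d\ell}{\pi^{d/2}}\frac{N}{\prod_{i\in\sigma}D_i}\,,
\qquad \langle N\rangle=I_{1234}[N]\,.
\end{equation}
The scalar box is $B=\langle1\rangle$. The triangles are
$C_j[N]=\langle D_jN\rangle$ with $C_j=C_j[1]$, and the bubbles are
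$L_{ij}=I_{ij}[1]$. The numerators of the ghost, quark and gluon propagators
are respectively $1$, $\hat k_i$ and $\Delta_i$, where
\begin{equation}
\hat k=\slashed k+im\,,\qquad \Delta_i=1-\xi k_iw_i^T\,,\qquad
w_i=\frac{k_i}{D_i}\,.
\end{equation}
A hat has the same meaning on any vector, with $m$ the mass of the quark line
on which it stands. The vector $w_i$ is only used for gluon lines.

The first step is to remove the squared propagators. With
$\nabla_i=\frac12\partial/\partial x_i$ we have $w_i/D_i=\nabla_i(1/D_i)$.
Hence for distinct lines $i_1,\ldots,i_n$ in $\sigma$
\begin{equation}
I_\sigma\left[w_{i_1}^{\nu_1}\cdots w_{i_n}^{\nu_n}\,
\ell^{\mu_1}\cdots\ell^{\mu_r}\right]=
\nabla_{i_1}^{\nu_1}\cdots\nabla_{i_n}^{\nu_n}\,
I_\sigma\left[\ell^{\mu_1}\cdots\ell^{\mu_r}\right].
\label{rule}
\end{equation}
The derivatives may be taken under the integral because the points $x_i$ are
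distinct and each produces a singularity $|k_i|^{-3}$, which is integrable near
$d=4$. In particular no infrared pole appears at any stage. To apply
(\ref{rule}) a numerator is expanded in monomials in $\ell$, $D_j$ and $w_i$,
and a factor $D_j$ deletes $j$ from $\sigma$. The coefficients of the monomials
are not differentiated. Accordingly, when $w_i$ or $\nabla_i$ is written
outside a bracket it acts on the integral in the same term, wherever that
stands, and on nothing else. In our results no $w_i$ is repeated or multiplies
the $D_i$ of its own line.

The second step is to evaluate the tensors on the right of (\ref{rule}). Let
$\sigma$ have $n$ elements, pick one $b\in\sigma$, and assume the matrix
$G_{ij}=x_{ib}\cd x_{jb}$ with $i,j\neq b$ is invertible. Define
\begin{gather}
v_i=\sum_{j\neq b}(G^{-1})_{ij}x_{jb}\,,\qquad v_b=-\sum_{i\neq b}v_i\,,\qquad
P=1-\sum_{i\neq b}v_ix_{ib}^T\,,\nonumber\\
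x_\sigma=x_b+\frac12\sum_{i\neq b}(S_{ib}+m_i^2-m_b^2)v_i=\sum_j\zeta_jx_j\,,
\qquad R^2=(x_\sigma-x_b)^2+m_b^2\,,
\end{gather}
where $\sum_j\zeta_j=1$. Thus $P$ projects orthogonally to all the $x_{ij}$,
and every $D_j$ equals $R^2$ at $\ell=x_\sigma$. With $y=\ell-x_\sigma$ we
therefore have $D_j=y^2+R^2-2y\cd(x_j-x_\sigma)$. Summing this against $v_j$
and against $\zeta_j$ gives
\begin{equation}
y=Py-\frac12\sum_jv_jD_j\,,\qquad y^2=\sum_j\zeta_jD_j-R^2\,.
\label{ydec}
\end{equation}
Now put
\begin{equation}
I^{(k)}_\sigma[N]=\int_0^\infty\prod_{i\in\sigma}dt_i\;(2t)^{-k}
\int\frac{d^d\ell}{\pi^{d/2}}\,N\,e^{-\sum_it_iD_i}\,,\qquad t=\sum_it_i\,.
\end{equation}
Then $I^{(0)}_\sigma=I_\sigma$, and the scalar $I^{(k)}_\sigma=I^{(k)}_\sigma[1]$
is $2^{-k}$ times the scalar integral in $d+2k$ dimensions. For any polynomial
$N$
\begin{align}
I^{(k)}_\sigma[y^\mu N]&=-\frac12\sum_jv_j^\mu I^{(k)}_{\sigma\setminus j}[N]
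+P^{\mu\nu}I^{(k+1)}_\sigma\!\left[\frac{\partial N}{\partial\ell^\nu}\right],
\label{rec1}\\
(d+2k+1-n)\,I^{(k+1)}_\sigma&=\frac12\sum_j\zeta_jI^{(k)}_{\sigma\setminus j}
-R^2I^{(k)}_\sigma\,,
\label{rec2}
\end{align}
with $I^{(k)}_\emptyset=0$. To prove (\ref{rec1}) insert the first relation of
(\ref{ydec}). The exponent depends on $Py$ only through $-t(Py)^2$, so
integrating by parts in $\ell$ gives the last term. The remainder is the action
of $\frac12\sum_jv_j\partial/\partial t_j$ on the exponential. This operator
annihilates $t$ since $\sum_jv_j=0$, and so leaves only the boundary terms at
$t_j=0$. For (\ref{rec2}) it suffices to take $k=0$ and then shift $d$. We
compute $I_\sigma[y^2]$ once from (\ref{ydec}) and once from (\ref{rec1}). In
the latter $\tr P=d+1-n$ and
$I_{\sigma\setminus j}[v_j\cd y]=-\zeta_jI_{\sigma\setminus j}$, because $v_j$
is orthogonal to the differences of the remaining points and
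$v_j\cd(x_i-x_\sigma)=-\zeta_j$ for $i\neq j$. Equating the two results gives
(\ref{rec2}).

These relations express every tensor through scalar integrals in $d$
dimensions, which are known, \cite{25}. Their coefficients are regular at
$d=4$. So in four dimensions the triangle and box are needed only at
$\epsilon=0$, and for $m\neq0$ they are the dilogarithmic functions of
\cite{23,24}. For massless lines they are given by one totally symmetric
function, \cite{22},
\begin{equation}
I_{ijk}[1]=\varphi(S_{ij},S_{jk},S_{ik})\,,\qquad
B=\varphi(S_{12}S_{34},S_{13}S_{24},S_{14}S_{23})\,,\qquad
L_{ij}=\frac1{\bar\epsilon}+2-\ln S_{ij}\,,
\end{equation}
where $1/\bar\epsilon$ is the $\overline{\rm MS}$ pole and
\begin{equation}
\varphi(a_1,a_2,a_3)=\frac1{a_3(z-\bar z)}\left[2\mathrm{Li}_2(z)
-2\mathrm{Li}_2(\bar z)+\ln(z\bar z)\ln\frac{1-z}{1-\bar z}\right]
\end{equation}
with $z\bar z=a_1/a_3$ and $(1-z)(1-\bar z)=a_2/a_3$. In the notation of
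\cite{8} this is $\Phi_1(a_1/a_3,a_2/a_3)/a_3$. The differential of the square
bracket is
$\ln(a_1/a_3)\,d\ln[(1-z)/(1-\bar z)]-\ln(a_2/a_3)\,d\ln(z/\bar z)$, whence
\begin{equation}
\lambda\,\frac{\partial\varphi}{\partial a_1}=(a_2+a_3-a_1)\varphi
+\ln\frac{a_1^2}{a_2a_3}+\frac{a_3-a_2}{a_1}\ln\frac{a_2}{a_3}\,,\qquad
\lambda=\sum_ia_i^2-2\sum_{i<j}a_ia_j\,.
\label{dphi}
\end{equation}
So the derivatives in (\ref{rule}) produce no new functions.

We write out the massless four dimensional tensors which are used most. For a
bubble $I_{ij}[\ell]=\frac12(x_i+x_j)L_{ij}$. For a triangle $\sigma$, with
$L_j=I_{\sigma\setminus j}[1]$ and $J_\sigma=I^{(1)}_\sigma$,
\begin{gather}
I_\sigma[y^\mu]=-\frac12\sum_jv_j^\mu L_j\,,\qquad
I_\sigma[y^\mu y^\nu]=P^{\mu\nu}J_\sigma
+\frac12\sum_j\zeta_j\frac{v_j^\mu v_j^\nu}{v_j^2}L_j\,,\nonumber\\
J_\sigma=\frac14+\frac14\sum_j\zeta_jL_j-\frac12R^2I_\sigma[1]\,.
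\label{tri}
\end{gather}
For the box, with $J_j$ the value of $J_\sigma$ for the triangle without line
$j$,
\begin{gather}
\langle y^\mu\rangle=-\frac12\sum_jv_j^\mu C_j\,,\qquad
\langle y^\mu y^\nu\rangle=P^{\mu\nu}J-\frac12\sum_jv_j^\mu C_j[y^\nu]\,,\qquad
J=\frac12\sum_j\zeta_jC_j-R^2B\,,\nonumber\\
\langle y^\mu y^\nu y^\rho\rangle=-\frac12\sum_j\left(v_j^\mu C_j[y^\nu y^\rho]
+\left(P^{\mu\nu}v_j^\rho+P^{\mu\rho}v_j^\nu\right)J_j\right).
\label{box}
\end{gather}
In (\ref{box}) $y$ is measured from the point $x_\sigma$ of the box, so it is
shifted by a constant before (\ref{tri}) is used. Only the Feynman gauge part
of $\Sigma_{AA}$ needs rank four, which is one more application of
(\ref{rec1}) and (\ref{rec2}).

The third step is to lower the rank with Ward identities. On a matter line $i$
next to a gluon line $n$, and for any $j$, the relation $k_j=k_i+x_{ij}$ gives
\begin{align}
\hat k_i\slashed k_j&=D_i+\hat k_i\hat x_{ij}\,,&
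\slashed w_n\hat k_i&=\Omega_{ni}\equiv1+\slashed w_n\hat x_{ni}&&
\mbox{(quark),}\nonumber\\
k_i\cd k_j&=D_i+k_i\cd x_{ij}\,,& w_n\cd k_i&=1+w_n\cd x_{ni}&&\mbox{(ghost).}
\label{wim}
\end{align}
The quark identities also hold with the order of the factors reversed. We
denote reversal of a string of $\gamma$-matrices by a superscript $R$.

For gluon lines, let an external gluon of polarization $e_i$ and incoming
momentum $r_i=k_i-k_{i+1}$ sit between lines $i$ and $i+1$. The terms of
(\ref{KA}) of first and second order in $A_\mu$ give the colour ordered
vertices
\begin{align}
V_i&=e_i\cd(k_i+k_{i+1})\,1+e_i(k_{i+1}-2k_i)^T+(k_i-2k_{i+1})e_i^T\,,
\nonumber\\
W_i&=e_i\cd e_{i+1}\,1+e_ie_{i+1}^T-2e_{i+1}e_i^T\,,
\end{align}
which are matrices in the Lorentz indices. Multiplying out shows that
\begin{equation}
V_ik_{i+1}=\chi_i-D_ie_i+(e_i\cd k_i)k_i\,,\qquad
V_ie_{i+1}+W_ik_{i+2}=Y_i\,,
\label{wig}
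\end{equation}
where the vectors
\begin{align}
\chi_i&=r_i^2e_i-(r_i\cd e_i)r_i\,,\nonumber\\
Y_i&=(e_i\cd e_{i+1})(r_i-r_{i+1})+e_i\cd(r_i+2r_{i+1})\,e_{i+1}
-e_{i+1}\cd(2r_i+r_{i+1})\,e_i
\end{align}
do not depend on $\ell$. In the expansion of $K_A^{-1}$ a quartic vertex
replaces two cubic ones and the propagator between them, with a relative minus
sign. So the Feynman gauge numerator of the chain from line $i$ to line $j$ is
$M_{ij}$, where
\begin{equation}
M_{ii}=1\,,\qquad M_{i,i+1}=V_i\,,\qquad
M_{i,j+1}=M_{ij}V_j-D_jM_{i,j-1}W_{j-1}\,.
\label{Mrec}
\end{equation}
Set $u_{ij}=M_{ij}k_j$ and $\omega_{ij}=w_i\cd u_{ij}$. To find $u_{i,j+1}$ we
apply the first identity of (\ref{wig}) to (\ref{Mrec}), expand the resulting
$M_{ij}e_j$ with (\ref{Mrec}) again, and use the second identity. This gives
\begin{align}
u_{12}&=\chi_1-D_1e_1+(e_1\cd k_1)k_1\,,\nonumber\\
u_{13}&=V_1\chi_2-D_2Y_1+(e_2\cd k_2)u_{12}\,,\nonumber\\
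u_{14}&=M_{13}\chi_3-D_3V_1Y_2+D_2D_3W_1e_3+(e_3\cd k_3)u_{13}\,,\nonumber\\
u_{15}&=M_{14}\chi_4-D_4M_{13}Y_3+D_3D_4V_1W_2e_4+(e_4\cd k_4)u_{14}\,.
\label{us}
\end{align}
When the first line is contracted with $w_1$ its last two terms cancel, so
\begin{align}
\omega_{12}&=w_1\cd\chi_1\,,\nonumber\\
\omega_{13}&=w_1^T\left(V_1\chi_2-D_2Y_1\right)+(e_2\cd k_2)\omega_{12}\,,
\nonumber\\
\omega_{14}&=w_1^T\left(M_{13}\chi_3-D_3V_1Y_2+D_2D_3W_1e_3\right)
+(e_3\cd k_3)\omega_{13}\,,\nonumber\\
\omega_{15}&=w_1^T\left(M_{14}\chi_4-D_4M_{13}Y_3+D_3D_4V_1W_2e_4\right)
+(e_4\cd k_4)\omega_{14}\,.
\label{oms}
\end{align}
The other cases follow by shifting all the labels. In a general gauge we choose
the lines $i_1<\cdots<i_n$ which carry the term $-\xi kw^T$ of $\Delta$. These
cut the chain into Feynman gauge pieces, so its numerator is
\begin{equation}
M_{ij}+\sum_{n\geq1}(-\xi)^n\sum_{i\leq i_1<\cdots<i_n\leq j}
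u_{ii_1}\,\omega_{i_1i_2}\cdots\omega_{i_{n-1}i_n}\,w_{i_n}^TM_{i_nj}\,.
\label{chain}
\end{equation}
Assign degree one to each $k_i$ and $D_i$ and degree zero to each $w_i$. Then
$M_{i,i+n}$ has degree $n$, while (\ref{oms}) shows that $\omega_{i,i+n}$ has
degree only $n-1$. This is why the rank does not grow with the power of $\xi$.

\section{QCD results.}

We first treat the three functions with two matter lines. They come from the
term of (\ref{Gam}) quadratic in $X$, which consists of a ladder and a crossed
graph. Lines $1$ and $3$ are gluons. The first matter line runs from incoming
momentum $q_1$ to outgoing momentum $p_1$ through line $2$, and the second from
$q_2$ to $p_2$ through line $4$. The points $(x_1,x_2,x_3,x_4)$ for the two
graphs are
\begin{equation}
{\bf x}_l=(p_1,0,q_1,p_1+p_2)\,,\qquad {\bf x}_c=(p_1,0,q_1,p_1-q_2)\,.
\end{equation}
In the ladder the second matter line carries $-k_4$ and leaves, with
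$p_2=x_{41}$, next to gluon $1$. In the crossed graph it carries $k_4$ and
leaves, with $p_2=x_{34}$, next to gluon $3$. For ghost lines we use
$(T_A^eT_A^f)_{ab}=(T_A^aT_A^b)_{ef}$ and the shorthand, \cite{26},
\begin{equation}
(abcd)\equiv\Tr\left(T_A^aT_A^bT_A^cT_A^d\right)
=d_A^{abcd}+\frac{C_A}6\left(f^{ade}f^{bce}-f^{abe}f^{cde}\right),
\label{col}
\end{equation}
where $d_A^{abcd}$ is totally symmetric.

The quartic ghost function for $\bar c^a(p_1)c^b(q_1)\bar c^c(p_2)c^d(q_2)$ is
\begin{equation}
\Sigma_{cc}=(abdc)\,{\cal H}_l({\bf x}_l)+(abcd)\,{\cal H}_c({\bf x}_c)
-\left[(b,q_1)\leftrightarrow(d,q_2)\right],
\label{Scc}
\end{equation}
where the Feynman rules give
\begin{equation}
{\cal H}_l=\left\langle(x_{12}^T\Delta_1x_{14})(k_2^T\Delta_3k_4)\right\rangle,
\qquad
{\cal H}_c=\left\langle(x_{12}^T\Delta_1k_4)(k_2^T\Delta_3x_{34})\right\rangle.
\label{Hdef}
\end{equation}
Put $\delta_1=x_{12}\cd w_1$ and $\delta_3=x_{34}\cd w_3$, and for a parameter
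$\eta$ define
\begin{align}
\pi_1(\eta)&=\kappa_1+\eta(D_2-D_1)-\tfrac12\xi\delta_1D_4\,,&
\kappa_1&=x_{12}\cd x_{14}-\eta S_{12}+\tfrac12\xi S_{14}\delta_1\,,\nonumber\\
\pi_3(\eta)&=\kappa_3+\eta(D_4-D_3)-\tfrac12\xi\delta_3D_2\,,&
\kappa_3&=x_{32}\cd x_{34}-\eta S_{34}+\tfrac12\xi S_{23}\delta_3\,.
\end{align}
We use $2k_i\cd x_{ij}=D_j-D_i-S_{ij}$, $w_iD_i=k_i$ and
$\Delta_ik_i=\alpha k_i$. The two factors in ${\cal H}_c$ are then $\pi_1$ and
$\pi_3$ at $\eta=\frac14(1+\alpha)$. Those in ${\cal H}_l$ are $\pi_1$ and
$\pi_3+\frac12\alpha(D_2+D_4-\bar S)$ at $\eta=\frac14\xi$, where
$\bar S=S_{23}+S_{34}$. Multiplying out $h(\eta)=\langle\pi_1\pi_3\rangle$ gives
\begin{align}
h(\eta)={}&\kappa_1\kappa_3B
+\kappa_1\left[\eta(C_4-C_3)-\tfrac12\xi\delta_3C_2\right]
+\kappa_3\left[\eta(C_2-C_1)-\tfrac12\xi\delta_1C_4\right]\nonumber\\
&+\eta^2(L_{13}+L_{24}-L_{14}-L_{23})
-\tfrac12\xi\eta(\delta_1K_4+\delta_3K_2)+\tfrac14\xi^2\delta_1\delta_3L_{13}\,,
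\label{heta}
\end{align}
where
\begin{align}
K_2&=\langle D_2(D_2-D_1)\rangle=2x_{12}\cd C_2[k_1]+S_{12}C_2\,,\nonumber\\
K_4&=\langle D_4(D_4-D_3)\rangle=2x_{34}\cd C_4[k_3]+S_{34}C_4\,.
\end{align}
The result is therefore
\begin{align}
{\cal H}_c={}&h\left(\tfrac14(1+\alpha)\right),\nonumber\\
{\cal H}_l={}&h\left(\tfrac14\xi\right)+\tfrac12\alpha\Big\{
\kappa_1(C_2+C_4-\bar SB)
+\tfrac14\xi\left[K_2+L_{13}-L_{23}-\bar S(C_2-C_1)\right]\nonumber\\
&\hspace{2.6cm}-\tfrac12\xi\delta_1\left[K_4+L_{12}+L_{13}-\bar SC_4\right]
\Big\}\,,
\label{Hres}
\end{align}
with $\eta=\frac14\xi$ in the explicit $\kappa_1$. In the Landau gauge both
graphs are the same function $h(\frac14)$ of the points $x_i$.

For the ghost-quark function let the quark be the first matter line and let the
ghost fields be $\bar c^a(p_2)c^b(q_2)$. The ladder graph is
${\cal F}=\langle\gamma_\mu\hat k_2\gamma_\nu(\Delta_1x_{14})_\mu
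(\Delta_3k_4)_\nu\rangle$. The crossed graph is obtained from it by exchanging
the gluon labels and reversing the string, so
\begin{equation}
\Sigma_{c\psi}=T^eT^f\left[(T_A^aT_A^b)_{ef}\,{\cal F}(p_1,0,q_1,p_1+p_2)
+(T_A^bT_A^a)_{ef}\,{\cal F}^R(q_1,0,p_1,p_1-q_2)\right].
\label{Scq}
\end{equation}
By (\ref{wim}) we have
$\hat k_2\gamma_\nu(\Delta_3k_4)_\nu=\Lambda_0D_2+\hat k_2\Lambda_1$, where
\begin{equation}
\Lambda_0=1-\xi(1+\delta_3)\,,\qquad
\Lambda_1=\hat x_{24}-\xi(1+\delta_3)\hat x_{23}\,.
\end{equation}
This is multiplied on the left by
$\slashed x_{14}-\xi(x_{14}\cd k_4-S_{14})\slashed w_1$. With
$B_i=\langle k_i\rangle$ and $\hat B_i=\langle\hat k_i\rangle$ we find
\begin{equation}
{\cal F}=\slashed x_{14}\left(\Lambda_0C_2+\hat B_2\Lambda_1\right)
-\xi\Lambda_0\slashed\nabla_{\!1}\left(x_{14}\cd C_2[k_4]-S_{14}C_2\right)
-\xi\,\Omega_{12}\Lambda_1\left(x_{14}\cd B_4-S_{14}B\right).
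\label{Fres}
\end{equation}

For the quartic quark function let the two lines have masses $m$ and
$m^\prime$, and let $\otimes$ separate their colour and spinor structures.
Define ${\cal E}(m,m^\prime)=\langle\gamma_\mu\hat k_2\gamma_\nu\otimes
\gamma_\rho\hat k_4\gamma_\tau\,\Delta_{1\mu\rho}\Delta_{3\nu\tau}\rangle$. The
second line of the ladder has the numerator
$-(\slashed k_4-im^\prime)$. Hence for distinct flavours
\begin{equation}
\Sigma_{\psi\psi}=-\left(T^aT^b\otimes T^aT^b\right)
{\cal E}(m,-m^\prime)\Big|_{{\bf x}_l}
+\left(T^aT^b\otimes T^bT^a\right)\tilde{\cal E}(m,m^\prime)\Big|_{{\bf x}_c}\,,
\label{Sqq}
\end{equation}
where the tilde reverses the string on the second line only. For equal flavours
one subtracts the same expression with the incoming quarks exchanged. We put
$w_1$ on the first line and $k_1$ on the second. We do the same for gluon $3$
in the term linear in $\xi$, and the opposite in the $\xi^2$ term. There
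(\ref{wim}) gives
$\slashed w_1\hat k_2\slashed k_3=\Omega_{12}\hat x_{23}+D_2\slashed w_1$ and
$\slashed k_1\hat k_4\slashed w_3=\hat x_{41}\Omega^R_{34}+D_4\slashed w_3$.
Altogether
\begin{align}
{\cal E}={}&\left\langle\gamma_\mu\hat k_2\gamma_\nu\otimes
\gamma_\mu\hat k_4\gamma_\nu\right\rangle\nonumber\\
&-\xi\left[\Omega_{12}\gamma_\nu\otimes(C_4+\hat x_{41}\hat B_4)\gamma_\nu
+\gamma_\mu\Omega^R_{32}\otimes\gamma_\mu(C_4+\hat B_4\hat x_{43})\right]
\nonumber\\
&+\xi^2\left[\Omega_{12}\hat x_{23}\otimes
\left(\hat x_{41}\Omega^R_{34}B+\slashed\nabla_{\!3}C_4\right)
+\slashed\nabla_{\!1}\otimes
\left(\hat x_{41}\Omega^R_{34}C_2+\slashed\nabla_{\!3}L_{13}\right)\right],
\label{Eres}
\end{align}
where the first term is the rank two tensor of (\ref{box}).

The gluon-ghost and gluon-quark functions can be given together. Let the matter
field enter with momentum $q$ and leave with $p$. The incoming gluons have
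polarization, momentum and colour $(e,r,c)$ and $(e^\prime,s,d)$, with
$p=q+r+s$. We need $g^2\Tr(K_A^{-1}X)$ to second order in $A_\mu$. Two, one or
none of the external gluons may attach to the matter line, so
\begin{align}
\Sigma_{A\phi}={}&T^{a^\prime}T^cT^dT^{a^\prime}{\cal G}_1
+T^{a^\prime}T^cT^{b^\prime}(T_A^d)_{b^\prime a^\prime}\,{\cal G}_2
+T^{a^\prime}T^{b^\prime}(T_A^cT_A^d)_{b^\prime a^\prime}\,{\cal G}_3\nonumber\\
&+\left[(e,r,c)\leftrightarrow(e^\prime,s,d)\right].
\label{SAm}
\end{align}
For ghosts $\bar c^ac^b$ the three colour factors are $(acdb)$, $(acbd)$ and
$(abcd)$. The routings are
\begin{align}
{\cal G}_1:&\quad(k_1,k_2,k_3,k_4)=(\ell+p,\,\ell+p-r,\,\ell+q,\,\ell)\,,&&
\mbox{gluon line $4$,}\nonumber\\
{\cal G}_2:&\quad(k_1,k_2,k_3,k_4)=(\ell+p,\,\ell+p-r,\,\ell+s,\,\ell)\,,&&
\mbox{gluon lines $3,4$,}\nonumber\\
{\cal G}_3:&\quad(k_1,k_2,k_3,k_4)=(\ell-q,\,\ell-q-r,\,\ell-p,\,\ell)\,,&&
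\mbox{gluon lines $1,2,3$,}
\end{align}
with $e_3=e^\prime$ in ${\cal G}_2$ and $(e_1,e_2)=(e,e^\prime)$ in
${\cal G}_3$. For a vector $n$ define
\begin{equation}
U_0(n)=\slashed n\,,\quad U_i(n)=\hat k_i\slashed n\quad\mbox{(quark),}\qquad
U_0(n)=p\cd n\,,\quad U_i(n)=k_i\cd n\quad\mbox{(ghost).}
\end{equation}
The matter line contracts the two ends of the gluon chain by the linear maps
\begin{gather}
\{nn^{\prime T}\}_1=U_0(n^\prime)U_1(e)U_2(e^\prime)U_3(n)\,,\nonumber\\
\{nn^{\prime T}\}_2=U_0(n^\prime)U_1(e)U_2(n)\,,\qquad
\{nn^{\prime T}\}_3=U_0(n^\prime)U_4(n)\,.
\end{gather}
Inserting (\ref{chain}) gives
\begin{align}
{\cal G}_1={}&\Big\langle\big\{1-\xi k_4w_4^T\big\}_1\Big\rangle,\nonumber\\
{\cal G}_2={}&\Big\langle\big\{V_3-\xi\left(k_3w_3^TV_3+u_{34}w_4^T\right)
+\xi^2\omega_{34}k_3w_4^T\big\}_2\Big\rangle,\nonumber\\
{\cal G}_3={}&\Big\langle\big\{M_{13}
-\xi\left(k_1w_1^TM_{13}+u_{12}w_2^TV_2+u_{13}w_3^T\right)\nonumber\\
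&\quad+\xi^2\left(\omega_{12}k_1w_2^TV_2+\omega_{13}k_1w_3^T
+\omega_{23}u_{12}w_3^T\right)
-\xi^3\omega_{12}\omega_{23}k_1w_3^T\big\}_3\Big\rangle.
\label{Gres}
\end{align}
Here $u$ and $\omega$ are the explicit expressions (\ref{us}) and (\ref{oms}).
The last matter factor $U_i$ in a gauge dependent term acts on the first gluon
momentum $k_j$ of the chain, either directly or inside a $u$. This $U_i(k_j)$
is to be replaced by the first column of (\ref{wim}), and so has degree one.
It follows that $U_i(u_{j,j+n})$ has degree $n+1$, and that every term of
(\ref{Gres}) has degree at most three. Therefore (\ref{rule}), (\ref{tri}) and
(\ref{box}) evaluate both functions completely in the massless four
dimensional case.

Lastly we take the fourth order terms in $A_\mu$ of the three logarithms in
(\ref{Gam}). For gluons $(e_i,r_i,a_i)$ and $r_i=k_i-k_{i+1}$ they give
\begin{equation}
\Sigma_{AA}=\sum\left\{(a_1a_2a_3a_4)\left[\tfrac12{\cal A}
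-\Big\langle\prod_{i=1}^4k_i\cd e_i\Big\rangle\right]
-\sum_{\rm flavours}\Tr\left(T^{a_1}T^{a_2}T^{a_3}T^{a_4}\right){\cal Q}\right\},
\label{SAA}
\end{equation}
where the outer sum is over the six cyclically inequivalent orderings and
\begin{equation}
{\cal Q}=\left\langle\tr\left(\hat k_1\slashed e_1\hat k_2\slashed e_2
\hat k_3\slashed e_3\hat k_4\slashed e_4\right)\right\rangle.
\end{equation}
The gluon loop is a closed chain. Cutting it at the longitudinal lines as in
(\ref{chain}) leaves only factors of $\omega$, so
\begin{align}
{\cal A}={}&\Big\langle\tr\Big(V_1V_2V_3V_4
-\sum_{i=1}^4D_{i+1}W_iV_{i+2}V_{i+3}+D_2D_4W_1W_3+D_1D_3W_2W_4\Big)\Big\rangle
\nonumber\\
&-\xi\sum_{i=1}^4\langle\omega_{i,i+4}\rangle
+\xi^2\Big[\sum_{i=1}^4\langle\omega_{i,i+1}\omega_{i+1,i+4}\rangle
+\langle\omega_{13}\omega_{35}\rangle+\langle\omega_{24}\omega_{46}\rangle\Big]
\nonumber\\
&-\xi^3\sum_{i=1}^4\langle\omega_{i,i+1}\omega_{i+1,i+2}\omega_{i+2,i+4}\rangle
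+\xi^4\langle\omega_{12}\omega_{23}\omega_{34}\omega_{45}\rangle\,.
\label{Ares}
\end{align}
The coefficient of $\xi^n$ has degree $4-n$. For instance the last term is just
$\prod_i(\chi_i\cd\nabla_i)$ acting on the scalar box. Since $\Sigma_{AA}$
diverges, its Lorentz and spinor algebra must be done in $d$ dimensions. The
other five functions converge by power counting, and the poles of the separate
bubbles in them cancel.

Table $1$ summarizes the results. By (\ref{dphi}), for massless quarks in four
dimensions each function is a linear combination of unity, the logarithms of
the seven invariants, six triangles and three boxes. The coefficients are
rational in the momenta. They are built from the external momenta and
$\delta_{\mu\nu}$, so the amplitudes in the tensor bases of \cite{7,8} can be
read off without a projection matrix. The integrals are smooth while the $x_i$
are distinct, so coplanar and collinear configurations are finite limits of our
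formulae.

\begin{table}[ht]
\begin{center}
\begin{tabular}{|c||c|c|c|c|}
\hline
Function & Result & Top power of $\xi$ & Box rank before & Box rank after\\
\hline
$cc$ & (\ref{Scc}), (\ref{Hres}) & $2$ & $6$ & $0$\\
$c\psi$ & (\ref{Scq}), (\ref{Fres}) & $2$ & $6$ & $1$\\
$\psi\psi$ & (\ref{Sqq}), (\ref{Eres}) & $2$ & $6$ & $2$\\
$Ac$, $A\psi$ & (\ref{SAm}), (\ref{Gres}) & $3$ & $9$ & $3$\\
$AA$ & (\ref{SAA}), (\ref{Ares}) & $4$ & $12$ & $4$\\
\hline
\end{tabular}

\vspace{0.3cm}
{Table 1. The six QCD functions, with the highest rank of box integral in the
Feynman graphs and in the final result.}
\end{center}
\end{table}

We have made several checks by hand. The first is the pole of $\Sigma_{AA}$.
Let ${\cal T}=(e_1\cd e_2)(e_3\cd e_4)+(e_1\cd e_4)(e_2\cd e_3)
-2(e_1\cd e_3)(e_2\cd e_4)$. Averaging over the direction of large $\ell$, the
square bracket of (\ref{SAA}) has the pole $-{\cal T}/(3\epsilon)$ in the
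Feynman gauge and ${\cal Q}$ has the pole $4{\cal T}/(3\epsilon)$. The only
divergent gauge dependent terms are the two parts of $\omega_{i,i+4}$ which
contain $DDV$ and $DD(e\cd k)$. Their poles are $-3{\cal T}/(4\epsilon)$ and
${\cal T}/(4\epsilon)$. In the sum over orderings the symmetric colour tensors
cancel and the tree vertex remains. Its renormalization constant is
\begin{equation}
Z_4=1+\frac{g^2}{16\pi^2\epsilon}\left[\left(\frac23-\alpha\right)C_A
-\frac43T_F\Nf\right],
\end{equation}
which is the known value, \cite{27}. The $\overline{\rm MS}$ function is
obtained by deleting $1/\bar\epsilon$ after the expansion in $\epsilon$.

The other checks are at the massless symmetric point, where adjacent $S_{ij}$
equal $1$ and $S_{13}=S_{24}=\frac43$. There
\begin{equation}
B=\tfrac9{16}\Phi_1\left(\tfrac9{16},\tfrac9{16}\right)=1.914533\,,\qquad
C_j=C=\tfrac34\Phi_1\left(\tfrac34,\tfrac34\right)=2.124034\,,
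\end{equation}
and we put $L=\ln\frac43$. The crossed graphs cancel in (\ref{Scc}), and
(\ref{col}) gives $\Sigma_{cc}=\frac12C_Af^{ace}f^{bde}{\cal H}_l$. From
(\ref{Hres}) and the values in the Appendix
\begin{equation}
{\cal H}_l=\frac C3-\frac{2B}9
+\left[\frac14-\frac{7L}{40}+\frac{21B}{40}-\frac{17C}{24}\right]\xi
-\left[\frac{71}{160}+\frac{37L}{800}+\frac{373B}{1600}-\frac{11C}{24}\right]
\xi^2\,.
\end{equation}
On setting $\xi=1-\alpha$ this reproduces all twelve rational coefficients of
equation (3.1) of \cite{8}, up to a common sign. For the other four functions
\cite{8} prints numerical values for $SU(3)$ in the Landau gauge. We compared
the amplitudes listed in Table $2$, which between them involve each of
${\cal F}$, ${\cal E}$ and the three ${\cal G}_n$ for both kinds of matter. As
our signature and phase conventions differ from those of \cite{8}, the table
gives moduli. Every entry agrees to within one unit in the last digit.

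\begin{table}[ht]
\begin{center}
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{|l|c||c|c|}
\hline
Tensor of \cite{8} & Colour & This work & Value in \cite{8}\\
\hline
${\cal P}_{c\psi\,(1)}$ & $T^aT^b$ & $-\frac38F_3$ & $0.060233$\\
${\cal P}_{c\psi\,(2)}$ & $T^aT^b$ & $\frac34F_2$ & $0.611859$\\
${\cal P}_{c\psi\,(4)}$ & $T^aT^b$ & $-\frac3{16}F_{123}$ & $0.557425$\\
${\cal P}_{\psi\psi\,(62)}$ & $-$ & $\frac34E$ & $0.607403$\\
${\cal P}_{\psi\psi\,(166)}$ & $-$ & $\frac5{12}J$ & $0.110123$\\
${\cal P}_{Ac\,(1)}$ & $d_A^{abcd}$ & $-2(g_1+g_2+g_3)$ & $0.069633$\\
${\cal P}_{Ac\,(1)}$ & $f^{abe}f^{cde}$ & $-\frac12(g_1-2g_2+g_3)$ &
$0.192709$\\
${\cal P}_{A\psi\,(58)}$ & $T^cT^d$ & $-\frac16h_1-\frac32h_3$ & $2.334275$\\
${\cal P}_{A\psi\,(68)}$ & $\delta^{cd}$ & $\frac{63}{80}B+\frac{27}{40}L$ &
$1.701880$\\
\hline
\end{tabular}

\vspace{0.3cm}
{Table 2. Landau gauge $SU(3)$ amplitudes at the symmetric point. The symbols
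in the third column are defined in the Appendix.}
\end{center}
\end{table}

The symmetric point is not representative of the general case. For example, the
coefficient of $d_A^{abcd}$ in (\ref{Scc}) is odd under
$q_1\leftrightarrow q_2$, so it vanishes there, but it does not vanish
identically in any gauge. To see this let $S_{13}=(p_1-q_1)^2\to0$ in four
dimensions with $p_1\neq\pm p_2$. In the region
$|x_{13}|\ll|k_1|\ll|p_1|,|p_2|$ both integrands in (\ref{Hdef}) become
$(x_{12}^T\Delta_1x_{14})^2/(S_{12}S_{14}D_1^2)$, and the other regions give
bounded contributions. The angular average yields
\begin{equation}
{\cal H}_l\,,\;{\cal H}_c=-\left[\left(1-\frac\xi2+\frac{\xi^2}{12}\right)
\cos^2\theta+\frac{\xi^2}{24}\right]\ln S_{13}+O(1)\,,
\end{equation}
where $\theta$ is the angle between $p_1$ and $p_2$. The exchanged graphs stay
bounded, since the only lines which merge in them are ghost lines with their
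momenta in the numerator. The bracket is positive for every real $\xi$ when
$\cos\theta\neq0$. So the colour channel which is absent at the symmetric point
grows logarithmically in the forward direction.

\section{QED results.}

As no identity special to $SU(N_c)$ has been used, QED needs no separate
calculation. Setting $T^a\to1$ and $T_A^a\to0$ in (\ref{SAA}), (\ref{SAm}) and
(\ref{Sqq}) gives
\begin{gather}
\Sigma^{\rm QED}_{AA}=-\Nf\sum{\cal Q}\,,\qquad
\Sigma^{\rm QED}_{A\psi}={\cal G}_1+\left[(e,r)\leftrightarrow(e^\prime,s)\right],
\nonumber\\
\Sigma^{\rm QED}_{\psi\psi}=-{\cal E}(m,-m^\prime)\Big|_{{\bf x}_l}
+\tilde{\cal E}(m,m^\prime)\Big|_{{\bf x}_c}\,,
\end{gather}
for $\Nf$ electrons of equal mass in the first case. The exchange term is again
subtracted for identical electrons. The pole of the photon function cancels
because ${\cal T}$ sums to zero over the orderings.

At the massless symmetric point in the Landau gauge the coefficient of the five
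fold antisymmetric product of $\gamma$-matrices in $\Sigma^{\rm QED}_{A\psi}$
has modulus $2B=3.829066$. That of
$\Gamma_{(3)}^{\mu\nu\sigma}\otimes\Gamma_{(3)}^{\mu\nu\sigma}$ in
$\Sigma^{\rm QED}_{\psi\psi}$ has modulus $2J=0.528590$. Here $\Gamma_{(n)}$ is
the antisymmetrized product of $n$ $\gamma$-matrices. The coefficient of each
product of two metric tensors in $\Sigma^{\rm QED}_{AA}$ is
\begin{equation}
\left[\frac83+6L+\frac{16}9B-\frac{10}3C\right]\Nf=0.71626\,\Nf\,,
\end{equation}
which tests the rank four case of (\ref{rec1}). All three moduli agree with
section $4$ of \cite{8}.

\section{Discussion.}

We have obtained the one loop $4$-point functions of QCD and QED for general
off-shell momenta in a linear covariant gauge. This settles the off-shell
problem raised in \cite{8}, includes the gluon function of \cite{6,7}, and
removes the restrictions to massless quarks and to $SU(N_c)$. A Schwinger-Dyson
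solution can now be compared with perturbation theory in all its kinematic
variables. The forward limit of the quartic ghost function shows that this
matters, since a colour channel which vanishes at the symmetric point can be
large elsewhere.

Our results are closed expressions in terms of derivatives of explicit
functions. We have not expanded them into one rational coefficient for each
basis tensor and master integral, which needs only differentiation but would be
very long. The derivations do not rely on the comparisons, which cover the
selected massless amplitudes described above. We have not compared the mass
dependent terms, or the finite part of the gluon and ghost loops in
$\Sigma_{AA}$, with an independent calculation.

The identities (\ref{rule}) and (\ref{chain}) do not depend on the number of
external legs, so the same treatment of the gauge parameter applies to higher
point functions at one loop. They could also be used for the modified
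ghost-gluon kernels which enter the $4$-point Slavnov-Taylor identity, so that
the check of \cite{9} might be extended to general momenta. The two loop
functions, which were the other problem raised in \cite{8}, are not addressed
here and remain open.

\appendix

\section{Symmetric point values.}

This appendix lists the intermediate values needed to repeat the comparisons.
Take orthogonal vectors with $n_1^2=n_2^2=\frac13$ and $n_3^2=\frac1{12}$. The
symmetric point is
\begin{equation}
x_{1,3}=n_3\pm n_1\,,\quad x_{2,4}=-n_3\pm n_2\,,\qquad
v_{1,3}=3n_3\pm\tfrac32n_1\,,\quad v_{2,4}=-3n_3\pm\tfrac32n_2\,.
\end{equation}
For the box $x_\sigma=0$, $\zeta_j=\frac14$ and $R^2=\frac5{12}$, so
$J=\frac12C-\frac5{12}B$. From (\ref{dphi})
\begin{align}
\frac{\partial B}{\partial S_{12}}&=-\frac{9B}{20}+\frac{9L}{10}\,,&
\frac{\partial B}{\partial S_{13}}&=-\frac{3B}{40}-\frac{27L}{20}\,,\nonumber\\
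\frac{\partial C_4}{\partial S_{12}}&=-\frac{3C}8+\frac{3L}8\,,&
\frac{\partial C_4}{\partial S_{13}}&=-\frac{3C}{16}-\frac{9L}{16}\,.
\end{align}
The quantities which enter (\ref{heta}) and (\ref{Hres}) are
\begin{gather}
\delta_1B=-\tfrac{13}{20}B+\tfrac3{10}L\,,\quad
\delta_1C_2=-\tfrac14(C+L)\,,\quad \delta_1C_3=-\tfrac12(C-L)\,,\quad
\delta_1C_4=-\tfrac12C\,,\nonumber\\
K_2=\tfrac13C\,,\quad \delta_1K_4=\tfrac12-\tfrac14L-\tfrac5{12}C\,,\quad
\delta_1L_{12}=-1\,,\quad \delta_1L_{13}=-\tfrac12\,,\nonumber\\
\delta_1\delta_3B=\tfrac{187}{400}B+\tfrac3{200}L-\tfrac3{20}\,,\quad
\delta_1\delta_3C_4=\tfrac18(1+L+C)\,,\quad \delta_1\delta_3L_{13}=\tfrac18\,,
\end{gather}
together with their images under $1\leftrightarrow3$, $2\leftrightarrow4$.

The rest of the values are for the Landau gauge. The ghost-quark graph is
${\cal F}=F_2\slashed n_2+F_3\slashed n_3
+F_{123}\slashed n_1\slashed n_2\slashed n_3$, where
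\begin{gather}
F_2=\tfrac3{80}+\tfrac{339}{1600}L+\tfrac2{25}B+\tfrac{17}{64}C\,,\qquad
F_3=-\tfrac{201}{160}L-\tfrac{83}{240}B+\tfrac{13}{32}C\,,\nonumber\\
F_{123}=-\tfrac9{20}+\tfrac{819}{200}L-\tfrac{137}{200}B-\tfrac98C\,.
\end{gather}
The other amplitudes are isolated by taking the polarization vectors and the
free indices of the $\gamma$-matrices orthogonal to the external momenta. One
then needs $\langle(P\ell)^\mu(P\ell)^\nu N\rangle=P^{\mu\nu}[N]$, for which
$[1]=J$ and
\begin{equation}
\left[\frac1{D_i}\right]=\frac B8\,,\qquad
\left[\frac1{D_iD_j}\right]=-\frac12\frac{\partial B}{\partial S_{ij}}\,,\qquad
\left[\frac1{D_1D_2D_3}\right]=\frac9{80}-\frac{27L}{400}+\frac{117B}{800}
\end{equation}
for distinct lines. In ${\cal E}$ the coefficient of
$\Gamma_{(3)}^{\mu\nu\sigma}\otimes\Gamma_{(3)}^{\mu\nu\sigma}$ is $J$, and that
of $\gamma_\mu\otimes\gamma_\mu$ is
\begin{equation}
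E=\tfrac38+\tfrac3{16}L-\tfrac{67}{48}B+\tfrac{23}{16}C\,.
\end{equation}
For ghosts the coefficient of $e\cd e^\prime$ in ${\cal G}_n$ is $g_n$, where
\begin{gather}
g_1=\tfrac1{16}-\tfrac3{64}L+\tfrac{11}{288}B-\tfrac7{192}C\,,\qquad
g_2=\tfrac18+\tfrac{11}{80}L-\tfrac{169}{1440}B+\tfrac1{12}C\,,\nonumber\\
g_3=-\tfrac{107}{320}-\tfrac{687}{800}L-\tfrac{6689}{28800}B+\tfrac{25}{64}C\,.
\end{gather}
For quarks the coefficients of $\Gamma_{(5)}^{ee^\prime rsq}$ in ${\cal G}_1$,
${\cal G}_2$ and ${\cal G}_3$ are $-B$, $-\frac{23}{40}B-\frac{27}{20}L$ and
zero. Those of $(e\cd e^\prime)\Gamma_{(3)}^{rsq}$ in ${\cal G}_1$ and
${\cal G}_3$ are
\begin{equation}
h_1=-\tfrac{27}{16}L-\tfrac38B+\tfrac3{16}C\,,\qquad
h_3=-\tfrac{63}{320}+\tfrac{1647}{800}L-\tfrac{949}{3200}B-\tfrac{39}{64}C\,.
\end{equation}
For $SU(3)$ quarks the three colour factors of (\ref{SAm}) are
$\frac14\delta^{cd}-\frac16T^cT^d$, $\frac14\delta^{cd}$ and
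$\frac14\delta^{cd}+\frac32T^dT^c$.

\end{document}
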